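# Kernels Above the Poljak–Turzík Bound Without Strong Extendibility

Claude

*Autonomous unpublished manuscript*

**Abstract.** If Π is a λ-extendible property in the sense of Poljak and Turzík (1986), then a connected graph with $n$ vertices and $m$ edges always has a spanning subgraph in Π with at least $\lambda m+\frac{1-\lambda}{2}(n-1)$ edges. The problem of keeping $k$ further edges has so far been studied under the additional axiom of *strong* λ-extendibility. Under that axiom, Crowston et al. (FSTTCS 2013) found polynomial kernels in three cases, and Etscheid and Mnich (2018) reduced these kernels to $O(k)$ vertices.

We work with the original definition, which we show to be strictly more general for every λ. We obtain kernels with $O(k)$ vertices for all λ-extendible properties with $\lambda\ne\frac12$, and for all hereditary λ-extendible properties of simple or oriented graphs. For hereditary properties of edge-labelled graphs we obtain $O(k^{3/2})$ vertices. So a polynomial kernel exists whenever $\lambda\neq\frac12$ or Π is hereditary. This hypothesis cannot be dropped: for a suitable strongly $\frac12$-extendible property, the problem is NP-complete already for $k=1$.

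## 1 Introduction

A *kernel* for a parameterized problem is a polynomial-time algorithm that turns an instance with parameter $k$ into an equivalent instance whose size and parameter are bounded by a function of $k$. Generic kernelization theorems derive such algorithms for many problems at once from a few axioms. This paper asks which axioms are needed for subgraph problems parameterized above the Poljak–Turzík bound.

**Context and Related Work.** Edwards [5] proved that a connected graph has a cut with at least $m/2+(n-1)/4$ edges. Poljak and Turzík [12] extended this to the bound $\lambda m+\frac{1-\lambda}{2}(n-1)$ for every λ-extendible property Π. Their main axiom says that a new *edge* can be attached to a graph in Π while keeping a λ fraction of the connecting edges. We write APT(Π) for the problem of deciding whether their bound can be exceeded by $k$.

For Max-Cut, this problem was raised by Mahajan and Raman [10] and shown to have a polynomial kernel by Crowston, Jones and Mnich [3]. The kernel was improved and extended to signed graphs in [2]. A version with integer weights is fixed-parameter tractable [9].

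To treat general properties, Mnich et al. [11] introduced *strong* λ-extendibility, where an arbitrary member of Π, and not just an edge, can be attached. They described this notion as potentially stronger than the original one. For strongly λ-extendible Π, Crowston, Jones, Muciaccia, Philip, Rai and Saurabh [4] gave kernels with $O(k^2)$ or $O(k^3)$ vertices in three cases:

- $\lambda\neq\frac12$;
- Π contains all triangles;
- Π is a hereditary property of simple or oriented graphs.

Etscheid and Mnich [7] improved all three to $O(k)$ vertices, which is asymptotically optimal for Max-Cut. The remaining labelled and non-hereditary cases with $\lambda=\frac12$ were left open in [4].

**Our Results and their Implications.** Our main theorem uses only the axioms of Poljak and Turzík.

**Theorem 1.** *Let $0<\lambda<1$ and let Π be a λ-extendible property of (possibly oriented and/or labelled) graphs. Then APT(Π) has a kernel with $O(k)$ vertices in each of the following cases:*

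1. *$\lambda\neq\frac12$;*
2. *Π is hereditary and contains all triangles;*
3. *Π is a hereditary property of simple or oriented graphs.*

*For every other hereditary Π, it has a kernel with $O(k^{3/2})$ vertices.*

Case 2 assumes heredity, which the corresponding case of [4, 7] does not. The next theorem shows that this cannot be avoided once the strong axiom is dropped. It also answers the non-hereditary question of [4] in the negative.

**Theorem 2.** *For every language $L\subseteq\{0,1\}^*$ there are*

- *(a) a strongly $\frac12$-extendible property Π of simple graphs, and*
- *(b) a $\frac12$-extendible property Π′ of graphs with two edge labels that contains all triangles,*

*such that $L$ reduces in polynomial time to APT(Π) with $k=1$ and to APT(Π′) with $k=2$. If $L\notin\mathsf P$, neither problem has a kernel of any size. If $L$ is NP-complete, both problems are NP-complete for these values of $k$.*

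The two notions of extendibility do differ, even for hereditary properties.

**Proposition 3.** *For every $0<\lambda<1$, some hereditary property of simple graphs is λ-extendible but not strongly λ-extendible.*

**An outline of the proof.** The earlier proofs join solutions on two arbitrary vertex sets. We can only add one vertex or one edge at a time, so our gains come mostly from rounding: the number of edges kept is an integer. For $\lambda\ne\frac12$, rounding improves the Poljak–Turzík bound by $\Omega(n)$ on every connected graph, which gives the kernel at once. The proof uses depth-first search trees, as Gutin and Yeo [8] do for weighted cuts.

For $\lambda=\frac12$, rounding rewards vertex orderings in which many vertices have an odd number of earlier neighbours. This idea is familiar from proofs of the Edwards bound; see [1, 6]. We organize it through a contraction operation modulo 2.

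The overall plan follows [3, 4, 7, 11]: delete $O(k)$ vertices to reach a forest of cliques, and then bound its blocks. Our two reduction rules adapt rules for twins and for chains of cliques from [2, 4, 7].

The main new difficulty is to profit from many triangles of Π inside a large clique, since such triangles cannot be attached to an existing solution. Lemma 17 does this by placing the triangles first and then adding auxiliary copies of the other vertices.

## 2 Definitions

Graphs are finite and have no loops or parallel edges. Their edges may carry orientations, labels from a fixed finite set, or both. We fix one such kind of graph. A *property* is an isomorphism-closed class of graphs of that kind, and it is *hereditary* if it is closed under deleting vertices. Subgraphs inherit labels and orientations.

We write $\kappa(G)$ for the number of components of $G$, $N[v]$ for the closed neighbourhood of $v$, and $N(X)$ for the set of vertices outside $X$ with a neighbour in $X$. Bridges and isolated vertices count as blocks. An *end block* is a block with at most one cut vertex. A *forest of cliques* is a graph whose blocks are all complete.

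**Definition 4** ([12], as formulated in [11]). A property Π is *λ-extendible* if it satisfies the following.

- *Inclusiveness.* Π contains $K_1$ and every orientation and labelling of $K_2$.
- *Block additivity.* A graph is in Π exactly when all its blocks are.
- *Edge extension.* Let $U$ consist of the two ends of an edge of $G$, and let $G-U\in\Pi$. Give positive weights to the edges between $U$ and $G-U$. Then some of these edges can be deleted, keeping at least a λ fraction of their total weight, so that the resulting graph is in Π.

The property is *strongly* λ-extendible if the last condition holds for all $U$ with $G[U]\in\Pi$ and $G-U\in\Pi$.

Let $\beta(G)$ be the largest number of edges of a spanning subgraph of $G$ in Π. We call a subgraph attaining it *optimal*. The *surplus* and the *excess* of $G$ are

$$\sigma(G)=\beta(G)-\lambda|E(G)|,\qquad \mathrm{ex}(G)=\sigma(G)-\tfrac{1-\lambda}{2}\bigl(|V(G)|-\kappa(G)\bigr).$$

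An instance of APT(Π) consists of a connected graph $G$ and an integer parameter $k$, and the question is whether $\mathrm{ex}(G)\ge k$. Since $\mathrm{ex}(G)\geq0$ by [12], we may assume $k\ge1$.

## 3 Preliminary Results

Put $g(d)=\lceil\lambda d\rceil-\lambda d$.

**Lemma 5.** *Let Π be λ-extendible.*

- *(a) The extension condition also holds when $U$ is a single vertex.*
- *(b) If $v$ has degree $d$, then $\sigma(G)\ge\sigma(G-v)+g(d)$.*
- *(c) If $uv$ is an edge and $d$ edges leave $\{u,v\}$, then $\sigma(G)\ge\sigma(G-u-v)+1-\lambda+g(d)$.*
- *(d) If $G$ is the union of two graphs that share at most one vertex, then $\sigma(G)$ is the sum of their surpluses. Hence surplus and excess are additive over blocks.*

*Proof.* For (a), give the vertex $v$ a new pendant neighbour $v'$ and apply edge extension to $vv'$. Block additivity then allows us to delete $v'$. For (b) and (c), extend an optimal subgraph of the smaller graph, using unit weights. For (d), every block of a subgraph of $G$ lies in one of the two parts, so block additivity applies. ∎

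We refer to (b) and (c) as *adding* a vertex or an edge, and to the guaranteed increase of σ as the *gain*. Gains are nonnegative, so $\sigma(G)\ge\sigma(G[U])\ge0$ for all $U\subseteq V(G)$.

## 4 Kernel when λ ≠ 1/2

Let Π be λ-extendible with $\lambda\ne\frac12$. Write $\|x\|$ for the distance from $x$ to the nearest integer, and put

$$c=\min\{\|a\lambda\| : a\in\{1,2,3,4\},\ a\lambda\notin\mathbb Z\}.$$

Then $0<c\le\min(\lambda,1-\lambda)$ and $g(1),g(2)\ge c$. The first lemma handles depth-first search (DFS) trees with many leaves, and the second handles long paths.

**Lemma 6.** *Let $G$ be 2-connected with $n\ge3$ vertices. If a DFS tree of $G$ has $\ell$ leaves other than the root, then $\mathrm{ex}(G)\ge c\ell/2$.*

*Proof.* We first show, for every connected graph $G$ with a DFS tree, that

$$\sigma(G)\ge(1-\lambda)\cdot\#\{\text{vertices of odd depth}\}+c\cdot\#\{\text{leaves of positive even depth}\}.\tag{1}$$

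We use induction, the case of one vertex being trivial. By Lemma 5(d) we may assume that the root $r$ has exactly one child $v$. Let $Y$ be the set of children of $v$ that are leaves. The components of $G-(Y\cup\{r,v\})$ are spanned by the subtrees at the other children of $v$, and (1) holds for each of them. Add the edge $rv$, gaining at least $1-\lambda$. Then add the vertices of $Y$. Each has degree 1 or 2 and gains at least $c$. This proves (1).

In the graph of the lemma, the root $r$ has exactly one child, and that child is not a leaf. Averaging (1) for $G$ and for $G-r$ gives $\sigma(G)\ge\frac{1-\lambda}2(n-1)+c\ell/2$. ∎

**Lemma 7.** *If $P$ is the vertex set of a six-vertex path in $G$, not necessarily induced, then $\sigma(G)\ge\sigma(G-P)+3(1-\lambda)+c$.*

*Proof.* For disjoint $e,f\subseteq P$, let $a(e,f)$ be the number of edges between them. Let $d_e$ be the number of edges from $e$ to $G-P$. Adding the three edges of a perfect matching of $G[P]$ gains $3(1-\lambda)$ plus three rounding terms.

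Suppose that some perfect matching has edges $e,f$ with $\lambda a\notin\mathbb Z$, where $a=a(e,f)$. Add these two first. In the two possible orders, their rounding terms total $g(d_e)+g(d_f+a)$ and $g(d_f)+g(d_e+a)$. Since $g(d)+g(d+a)\ge\|a\lambda\|\ge c$ for every $d$, one of the totals is at least $c$, and we are done.

Now suppose that no such pair exists. Let $e_1,e_2,e_3$ be the perfect matching along the path. Since $1\le a(e_1,e_2)\le4$, the denominator $q$ of λ is 3 or 4, and $c=1/q$. Moreover $a(e_1,e_2)=a(e_2,e_3)=q$.

We claim that $a(e_1,e_3)=q$ too. Otherwise it is 0. There are two disjoint edges $f,f'$ between $e_1$ and $e_2$. Then $f,f',e_3$ is a perfect matching with $a(f,e_3)\in\{1,2\}$, a contradiction.

If $\lambda d_{e_i}\notin\mathbb Z$ for some $i$, then adding $e_i$ first gives a rounding term of at least $1/q$. So assume that all $\lambda d_{e_i}$ are integers. Write $e_1=xy$, and add $x,e_2,e_3,y$ in this order. The gain is at least

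$$2(1-\lambda)+g(a(x,e_2))+g(a(x,e_3)).$$

If $q=4$, both of the last two terms are $g(2)=\frac12$. If $q=3$, both lie in $\{g(1),g(2)\}=\{\frac13,\frac23\}$. One end of $e_1$ then has one neighbour in $e_2$ and the other has two, so we can choose $x$ to make $g(a(x,e_2))=\frac23$. In either case the gain is at least $2(1-\lambda)+1\ge3(1-\lambda)+c$. ∎

**Theorem 8.** *If $\lambda\ne\frac12$, every connected graph on $n$ vertices has $\mathrm{ex}(G)\ge\frac{c^2}{42}(n-1)$. Consequently APT(Π) has a kernel with $O(k)$ vertices.*

*Proof.* By additivity we may assume that $G$ is a single block. As $\mathrm{ex}(K_2)=\frac{1-\lambda}2\ge c/2$, we may also assume $n\ge3$.

A DFS tree with $\ell$ leaves splits into $\ell$ vertex-disjoint paths. These contain at least $(n-5\ell)/6$ disjoint six-vertex paths. Adding them one at a time by Lemma 7 gives

$$\sigma(G)\ge\Bigl(\frac{1-\lambda}2+\frac c6\Bigr)(n-5\ell),\qquad\text{and so}\qquad \mathrm{ex}(G)\ge\frac{cn}6-3\ell.$$

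Lemma 6 gives $\ell\le2\,\mathrm{ex}(G)/c$. Hence $cn/6\le7\,\mathrm{ex}(G)/c$, which proves the bound. Every instance with $n-1\ge42k/c^2$ is therefore a Yes-instance. ∎

## 5 Kernel when λ = 1/2

In this section Π is hereditary and $\frac12$-extendible. Adding a vertex of odd degree gains $\frac12$, and adding an edge gains at least $\frac12$. In particular, a clique $K$ can be added in pairs to any graph with gain at least $(|K|-1)/4$. All constants hidden in $O(\cdot)$ are absolute.

### 5.1 Orderings and contractions

Given an ordering of $V(G)$, call a vertex *odd* if it has an odd number of earlier neighbours. Let $o(G)$ be the largest number of odd vertices in an ordering, and put

$$\rho(G)=2o(G)-|V(G)|+\kappa(G).$$

Adding the vertices in a best order shows that $4\,\mathrm{ex}(G)\ge\rho(G)$.

The number $\rho(G)$ ignores labels and orientations, and so does the following operation. To *contract* an edge $uv$, replace $u$ and $v$ by one vertex, adjacent to those vertices that were adjacent to *exactly one* of $u,v$. Denote the result by $G/uv$. After several contractions, each vertex stands for a set of original vertices. Two such sets are adjacent exactly when an odd number of original edges join them.

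**Lemma 9.** $\rho(G)\ge\rho(G/uv)+1+\kappa(G)-\kappa(G/uv)$.

*Proof.* It suffices to show that $o(G)\ge o(G/uv)+1$. In a best ordering of $G/uv$, replace the contracted vertex by $u$ and $v$, placed consecutively. No other vertex changes its parity.

If the contracted vertex was odd, exactly one of $u,v$ has an odd number of neighbours before the pair. Placing that one first makes both odd. If the contracted vertex was not odd, exactly one of $u,v$ is odd in either order. ∎

**Lemma 10.** *Every graph $G$ has a set $S$ of at most $2\rho(G)$ vertices such that $G-S$ is a forest of cliques. In particular $\rho(G)\ge0$.*

*Proof.* We use induction on $|V(G)|$. Edgeless graphs are trivial. Otherwise let $B$ be an end block with an edge. Let $r$ be its cut vertex, or any of its vertices if it has none.

Suppose that $B$ is complete, and let $G'=G-(V(B)\setminus\{r\})$. Placing the deleted vertices last makes at least half of them odd. So $\rho(G)\ge\rho(G')$, and the set found for $G'$ also works for $G$.

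Suppose that $B$ is not complete. Call an edge $uv$ of $B-r$ *split* if $N[u]\ne N[v]$. A split edge exists, since otherwise all vertices of the connected graph $B-r$ have the same closed neighbourhood and $B$ is complete. Choose a split edge $uv$ for which the component $R$ of $B-u-v$ containing $r$ is largest.

If $B-u-v$ has another component $C$, then by 2-connectivity both $u$ and $v$ have neighbours in $R$ and in $C$. Let $x\in C$ be adjacent to $u$. The edge $ux$ is split, because $x$ has no neighbour in $R$. The component of $r$ in $B-u-x$ contains $R\cup\{v\}$, a contradiction.

So $B-u-v$ is connected. The contracted vertex has a neighbour in it, whence $\kappa(G/uv)=\kappa(G)$ and $\rho(G)\ge\rho(G/uv)+1$. Take the set found for $G/uv$, omit the contracted vertex, and insert $u$ and $v$. ∎

**Corollary 11.** *If $t$ successive contractions turn a connected graph $G$ into $G'$, then $t\le4\,\mathrm{ex}(G)+\kappa(G')$.*

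*Proof.* Lemmas 9 and 10 give $4\,\mathrm{ex}(G)\ge\rho(G)\ge t+1-\kappa(G')$. ∎

### 5.2 Reduction rules

A triangle is *good* if it belongs to Π. Up to isomorphism there are finitely many triangles, and the list of good ones is all that our algorithm needs to know about Π. A clique is *tight* if its order is odd and at least 3 and it contains no good triangle.

**Lemma 12.** *A block that has an edge and is not tight has excess at least $\frac14$.*

*Proof.* If the block is not complete, Lemma 10 shows that the integer ρ is positive. A clique of even order also has $\rho\ge1$. In a clique of odd order $n$, start with a good triangle and add the other vertices in pairs. This gives surplus at least $\frac32+\frac{n-3}4$. ∎

Call $x$ and $y$ *equivalent* if $x=y$, or if $N[x]=N[y]$ and no good triangle contains both.

**Lemma 13.** *Let $H\in\Pi$ be a subgraph of $G$, and let $x\in V(H)$ and $y\notin V(H)$ be equivalent. Replacing $x$ by $y$, and each edge $xz$ of $H$ by the edge $yz$ of $G$, gives a graph in Π. Moreover, equivalence is transitive.*

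*Proof.* Let $A$ be the set of neighbours of $x$ in $H$. We may assume $A\neq\emptyset$. Extend $H$ by $y$ using Lemma 5(a), with weight 1 on each edge from $y$ to $A$ and weight $|A|-\frac12$ on $yx$. The edges kept have weight at least $|A|-\frac14$.

They cannot include both $yx$ and an edge $yz$ with $z\in A$, since by heredity $xyz$ would be good. So they are exactly the edges from $y$ to $A$. Now delete $x$.

For transitivity, let $x,y,z$ be distinct, with $y$ equivalent to both $x$ and $z$. If $xzw$ is a good triangle, then $w\ne y$. Replacing $x$ by $y$ shows that $yzw$ is good, a contradiction. ∎

Both of the following rules leave $k$ unchanged.

**Reduction Rule 1.** Suppose that $|V(G)|\ge3$ and that $X$ is an equivalence class with $|X|\ge\max(2,\,2|N(X)|)$. Delete two vertices of $X$.

**Reduction Rule 2.** Let $B_1,B_2,B_3$ be tight cliques and $u_0,\dots,u_3$ distinct vertices such that

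$$u_0\in B_1,\quad B_1\cap B_2=\{u_1\},\quad B_2\cap B_3=\{u_2\},\quad u_3\in B_3,\quad B_1\cap B_3=\emptyset.$$

Suppose that every edge with an end in $I=(B_1\cup B_2\cup B_3)\setminus\{u_0,u_3\}$ lies inside one of the three cliques. Delete $B_2\setminus\{u_1,u_2\}$ and the edge $u_1u_2$, and identify $u_1$ with $u_2$.

**Lemma 14.** *Both rules preserve connectivity and excess, and they can be applied exhaustively in polynomial time.*

*Proof.* Each rule removes vertices. Equivalence classes are easy to compute, and in Rule 2 each $B_i$ is the closed neighbourhood of a vertex. This gives the running time. Rule 2 clearly preserves connectivity. Rule 1 does too, because either a vertex of $X$ remains or $|N(X)|=1$.

*Rule 1.* Put $s=|X|$ and $j=|N(X)|$. We first show that some optimal subgraph $H$ has an edge inside $X$. By heredity, a subgraph in Π without such an edge has at most $\beta(G-X)+sj$ edges. Adding $X$ in pairs to an optimal subgraph of $G-X$ gives a subgraph with such an edge. It has at least

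$$\beta(G-X)+sj/2+\lfloor s^2/4\rfloor\ \ge\ \beta(G-X)+sj$$

edges, which proves the claim.

So let $xy$ be an edge of $H$ inside $X$. Each other vertex has zero or two neighbours among $x,y$ in $G$, and at most one in $H$. Hence $\sigma(G)\le\sigma(G-x-y)+\frac12$, and Lemma 5(c) gives equality. By Lemma 13, $\sigma(G-x-y)$ is the same for all pairs in $X$. So deleting any pair preserves the excess.

*Rule 2.* We claim that

$$\sigma(G)=\sigma(G-I)+(|I|+1)/4.\tag{2}$$

A subgraph in Π is triangle-free on each $B_i$. By Mantel's theorem it has at most $(|B_i|^2-1)/4$ edges there, which is half of the edges of $B_i$ plus $(|B_i|-1)/4$. Since $\sum_i(|B_i|-1)=|I|+1$, heredity gives the upper bound in (2).

For the lower bound, first add a vertex $w\in B_1\setminus\{u_0,u_1\}$ to $G-I$. Its only neighbour there is $u_0$, so it gains $\frac12$. Then add a perfect matching of $I\setminus\{w\}$, which exists because the cliques have odd order.

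The same argument proves (2) for the chain of two cliques left by the rule, and the graph outside the chain is unchanged. So the excess is preserved. ∎

For the rest of this section, $G$ is a connected graph with at least two vertices to which neither rule applies, and $\eta=\mathrm{ex}(G)$. No end block of $G$ is tight, since Rule 1 would apply to it. By Lemma 12, $G$ has at most $4\eta$ end blocks. In particular $\eta\ge\frac14$.

### 5.3 Bounding the number of blocks

**Lemma 15.** *There is a set $S$ of $O(\eta)$ vertices such that $G-S$ is a disjoint union of $O(\eta)$ cliques.*

*Proof.* By Lemma 10, choose $S$ with $|S|\le8\eta$ such that $F=G-S$ is a forest of cliques. Write $N_S(x)$ for the set of neighbours of $x$ in $S$, and call $x\in V(F)$ *attached* if this set is nonempty.

Let $X$ be an independent set of attached vertices, and choose $s(x)\in N_S(x)$ for each $x\in X$. We can contract each $x$ into $s(x)$ in turn, because independence ensures that the required edge is still present. Call a component of $F-X$ *lost* if it has no neighbour in $S$ after these contractions. Corollary 11 gives

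$$|X|\le12\eta+\#\{\text{lost components}\}.\tag{3}$$

*End blocks.* Let $F$ have $\ell$ end blocks. Discard an end block $B$ in either of two cases:

- none of its non-cut vertices is attached;
- it is a component of $F$, and there is an $s$ with $N_S(v)=\{s\}$ for all its vertices $v$.

Then $B$ or $B+s$, respectively, is an end block of $G$. So at most $4\eta$ blocks are discarded.

From each remaining end block, put one attached non-cut vertex $x$ into $X$. If the block is a component of $F$ with at least two vertices, choose $x$ and $s(x)$ so that another of its vertices $y$ has $N_S(y)\ne\{s(x)\}$. This is possible because the block was not discarded. After the contractions, the neighbourhood of $y$ in $S$ is $N_S(y)\,\triangle\,\{s(x)\}\neq\emptyset$.

So only components of $F$ with at least two end blocks can give lost components. Each gives at most one, since it stays connected when $X$ is removed. By (3), $\ell-4\eta\le12\eta+\ell/2$. Hence $\kappa(F)\le\ell\le32\eta$.

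*Blocks that are not tight.* From $\sigma(F)\le\sigma(G)$ we get $4\,\mathrm{ex}(F)\le4\eta+|S|+\kappa(F)=O(\eta)$. By Lemma 12, only $O(\eta)$ blocks of $F$ are not tight.

*Blocks with attached vertices.* Root each component of $F$, and let *depth* mean distance from the root. A block with an edge has a unique vertex of least depth. Its other vertices are its *lower* vertices, and we regard them as children of that vertex. Call a block *marked* if it has an attached lower vertex.

Choose one such vertex in every marked block. At least half of the chosen vertices have depths of the same parity, and these form an independent set $Y$. Split $Y$ according to the parity of the number of proper ancestors in $Y$, and let $X$ be the larger part. There are at most $4|X|$ marked blocks.

Consider a component $C$ of $F-X$ that contains no root. A vertex of least depth in $C$ is a lower vertex of a block $B$, and its parent $x$ lies in $X$. No lower vertex of $B$ is in $Y$, so they all lie in $C$. Let $D$ consist of these vertices and their descendants.

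- If $D$ meets $Y$, take $y\in D\cap Y$ of least depth. It has exactly one more proper ancestor in $Y$ than $x$ has, so $y\notin X$ and $y\in C$. It has no neighbour in $X$, so it keeps its neighbours in $S$. Thus $C$ is not lost.
- If $D$ avoids $Y$, then $D\subseteq C$. So $C$ contains all lower vertices of some end block of $F$.

At most $\kappa(F)+\ell$ components are therefore lost. By (3), there are $O(\eta)$ marked blocks.

*All blocks.* The forest of blocks and cut vertices of $F$ has $\ell$ nodes of degree at most one. So the degrees of its nodes of degree at least three sum to at most $3\ell$. It follows that any set of $O(\eta)$ nodes has total degree $O(\eta)$, and that only $O(\eta)$ nodes lie within distance two of such a set.

Call a block *plain* if it is tight, has no attached vertex, and has exactly two cut vertices, each lying in exactly two blocks. For each root, fix one block containing it. A block that is not plain lies within distance two of one of these blocks, an end block, a non-tight block, a marked block, or a node of degree at least three.

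So $O(\eta)$ blocks are not plain, and the plain blocks form $O(\eta)$ chains between them. By Rule 2, each chain has at most two blocks. Thus $F$ has $O(\eta)$ blocks and $O(\eta)$ cut vertices. Adding the cut vertices to $S$ proves the lemma. ∎

### 5.4 Bounding the neighbourhoods of the cliques

**Lemma 16.** *The set $S$ in Lemma 15 can be chosen so that, in addition:*

- *(a) all vertices of each component $K$ of $G-S$ have the same closed neighbourhood in $G$;*
- *(b) $\sum_K\min(|K|,|N(K)|)=O(\eta)$.*

*Proof.* Take a maximal matching $M$ of $G-S$ among the edges whose ends have different neighbourhoods in $S$, and contract it. Each contracted vertex has a neighbour in $S$, and the unmatched vertices of each clique remain connected. So the result has $O(\eta)$ components, and $|M|=O(\eta)$ by Corollary 11. Moving the matched vertices into $S$ gives (a).

For (b), return to $G$. For each $K$ in turn, contract $\min(|K|,|N(K)|)$ vertices of $K$ into distinct vertices of $N(K)$. The required edges are always present, since no edge joins two different cliques. The result again has $O(\eta)$ components, so Corollary 11 gives (b). ∎

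### 5.5 Cliques with many good triangles

**Lemma 17.** *Let $K$ be a clique, and let $Z$ be a set of vertices outside $K$, each adjacent to all of $K$. Suppose that $K$ contains $m$ disjoint pairs, each lying in a good triangle of $G[K\cup Z]$. Then*

$$\sigma(G[K\cup Z])\ge |K|/4+m/12-2.$$

*Proof.* Put $t=\lfloor m/12\rfloor$. It suffices to find $U\subseteq K\cup Z$ with

$$\sigma(G[U])\ge|U|/4+t-\tfrac14,\tag{4}$$

because $K\setminus U$ can then be added in pairs. For $t=0$ take $U=\emptyset$. So let $t\ge1$.

*Step 1: a forest of triangles.* Fix a good triangle for each pair. Draw an arc from one pair to another if the third vertex of the first lies in the second. All out-degrees are at most one, so this digraph is 3-colourable. We can therefore select $2t$ pairs none of which contains the third vertex of another.

The union $T$ of their triangles has these triangles as its blocks, so $T\in\Pi$. Put $R=K\setminus V(T)$. Since $|K|\ge24t$, we have $|R|\ge18t$.

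*Step 2: exhausting the easy gains.* Let $W\subseteq R$ be maximal subject to $\sigma(G[W])\ge|W|/2$. If $|W|\ge4t$, then $U=W$ satisfies (4). So assume $|W|<4t$. Then $|W|$ is even, as otherwise any further vertex of $R$ would gain $\frac12$. Let $H_W$ be an optimal subgraph of $G[W]$.

A *copy* of $b\in R\setminus W$ is a new vertex that may be joined to vertices of $V(T)\cup W$ and to copies of vertices other than $b$. These *permitted* edges carry the labels and orientations of the corresponding edges of $G$. Call a graph $J\in\Pi$ *admissible* if it arises from the disjoint union of $T$ and $H_W$ by adding copies, each with exactly $|W|/2$ neighbours in $W$. The disjoint union itself is admissible. We need two facts.

(i) *No three copies in an admissible graph form a triangle.* Otherwise, delete everything except $W$ and these copies. By heredity, the three corresponding vertices raise $\sigma(G[W])$ by at least $\frac32$, contrary to the maximality of $W$.

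(ii) *For every admissible $J$ and every $b\in R\setminus W$, there is a random admissible extension of $J$ by a copy of $b$ in which each permitted edge at the new copy appears with probability at least $\frac12$.* Lemma 5(a) holds for all weights, so the minimax theorem gives a random extension in Π with these probabilities. No outcome gives the copy more than $|W|/2$ neighbours in $W$, again by heredity and maximality. The expected number is at least $|W|/2$. So every outcome of positive probability is admissible. We ignore all other outcomes.

*Step 3: two sides.* Using (ii) twice, we find an admissible graph whose only copies are two adjacent copies $p,q$. Let $B$ be $R\setminus W$ without the two vertices that were copied. Then $|B|\ge14t-1\geq12t$.

Call an admissible graph *two-sided* if it satisfies the following:

- it contains $p$ and $q$, and its other copies are copies of vertices of $B$;
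- its copies have signs, with $p$ positive and $q$ negative;
- copies of distinct vertices are adjacent exactly when their signs differ.

Apply (ii) to a two-sided graph and a vertex $b\in B$. Consider an edge between two copies that the new copy is permitted to meet. By (i), the new copy is adjacent to at most one end. Each end has probability at least $\frac12$. So the new copy is always adjacent to exactly one end, each with probability $\frac12$.

Give the new copy the sign $+$ if it is adjacent to $q$, and $-$ otherwise. Now apply the observation to the edges from $q$ to positive copies and from $p$ to negative copies. It shows that every outcome is two-sided, and that each sign has probability $\frac12$.

*Step 4: making the choices independent.* An *option* for $b\in B$ in a two-sided graph $J$ is a pair $(\varepsilon,D)$ such that $J$ has a two-sided extension by a copy of $b$ with sign ε and neighbourhood $D$ in $V(T)$. By heredity, adding copies to $J$ can only remove options. Fix $J$ with the smallest total number of options. Then every two-sided extension of $J$ has the same options as $J$.

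We may therefore choose one option for each of any number of vertices of $B$, and add the corresponding copies one after another. Deleting $W$ and the old copies leaves a subgraph of $G$ in Π. It consists of $T$, the chosen edges to $V(T)$, and all edges between the chosen positive and negative vertices. We may also delete any vertices of $T$.

For each $b$, keep only the options that occur in a fixed random extension of $J$ given by (ii). For $a\in V(T)$, let $E^\varepsilon(a)$ be the set of $b\in B$ that have an option $(\varepsilon,D)$ with $a\in D$. Each sign has probability $\frac12$, and the edge to $a$ has probability at least $\frac12$. Hence

$$b\notin E^{\varepsilon}(a)\ \Longrightarrow\ a\in D\text{ for every option }(-\varepsilon,D)\text{ of }b.\tag{5}$$

*Step 5: choosing $U$.* Suppose first that $|E^+(a)|\geq2t$ and $|E^-(a)|\ge2t$ for some $a$. Choose $t$ vertices from each set, all distinct, with options of the corresponding sign that contain $a$. Together with $a$, they form a set $U$ of $2t+1$ vertices on which we keep $t^2+2t$ edges. So

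$$\sigma(G[U])\ge t^2+2t-\tfrac12t(2t+1)=\tfrac32t,$$

which is (4).

Otherwise, give each $a\in V(T)$ a sign ε with $|E^\varepsilon(a)|<2t$. Each triangle of $T$ has an edge whose ends have the same sign. By symmetry, we may assume that there are $t$ such edges with sign $+$. Let $A_r$ be the set of ends of the first $r$ of them, and put $X_r=\bigcup_{a\in A_r}E^+(a)$.

Take the least $r$ with $r+|X_r|\ge t$. Then $|A_r|\le2t$, and by minimality $|X_r|\le5t$. Put $h=|A_r|+|X_r|\le7t$, and choose a set $Y\subseteq B\setminus X_r$ of size $h$.

Give each vertex of $X_r$ a positive option that meets $A_r$. Give each vertex of $Y$ a negative option, which by (5) contains all of $A_r$. On the set $U=A_r\cup X_r\cup Y$ of $2h$ vertices, we keep at least $h^2+r+|X_r|\ge h^2+t$ edges. Thus

$$\sigma(G[U])\ge h^2+t-\tfrac12h(2h-1)=|U|/4+t.\qquad∎$$

### 5.6 Combined kernel

**Theorem 18.** *The reduced graph $G$ has $O(\eta^{3/2})$ vertices. It has $O(\eta)$ vertices if no triangle is good, or if every clique on four vertices contains a good triangle.*

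*Proof.* Take $S$ from Lemma 16. Call a component $K$ of $G-S$ *big* if $|K|\ge10$ and $|K|>4|N(K)|$. The other components have $O(\eta)$ vertices in total, and the numbers $|N(K)|$ for big $K$ sum to $O(\eta)$.

In each big $K$, choose a maximal family of disjoint pairs that lie in good triangles of $G$, and let $m_K$ be its size. The remaining vertices of $K$ are pairwise equivalent. Their class $X$ has $|N(X)|\le|N(K)|+2m_K$. Since Rule 1 does not apply, $|K|-2m_K<2|N(K)|+4m_K+2$. Hence

$$m_K>|K|/12-1/3\ge|K|/20.\tag{6}$$

If no triangle is good, there are thus no big components, and we are done.

For the other cases we use the following observation. Let $S'\subseteq S$, and let $\mathcal K$ be a set of components of $G-S$. Then

$$\sigma\Bigl(G\bigl[S'\cup\textstyle\bigcup\mathcal K\bigr]\Bigr)\ge y+\sum_{K\in\mathcal K}\Bigl(\frac{|K|}4-2\Bigr)\quad\Longrightarrow\quad y\le O(\eta).\tag{7}$$

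Indeed, each remaining component $K$ can be added with gain $(|K|-1)/4$. Since $|S|$ and the number of components are $O(\eta)$, this gives $\sigma(G)\ge y+|V(G)|/4-O(\eta)$.

Suppose that every four-vertex clique contains a good triangle. Then a big $K$ contains at least $|K|/8$ disjoint good triangles. Apply Lemma 17 with $Z=\emptyset$ to every big $K$. By additivity and (7), the big components have $O(\eta)$ vertices in total.

In general, fix a good triangle for each chosen pair. Let $a_K$ count the pairs of $K$ whose third vertex is in $K$. For $s\in N(K)$, let $a_{K,s}$ count those whose third vertex is $s$. Put $d=\lceil\sqrt\eta\rceil$. We apply Lemma 17 and (7) in three ways.

1. Taking $Z=\emptyset$ for all big $K$ gives $\sum_Ka_K=O(\eta)$.
2. Taking a single big $K$ and $Z=N(K)$ gives $m_K=O(\eta)$, so $|K|=O(\eta)$ by (6). Only $O(\sqrt\eta)$ big components have $|N(K)|>d$. They have $O(\eta^{3/2})$ vertices in total.
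3. Put each vertex of $S$ into $S'$ independently with probability $1/(2d)$. Let $\mathcal K$ consist of the big $K$ with $|N(K)|\le d$ that have exactly one neighbour $s(K)$ in $S'$. The graph in (7) arises from $G[S']$ by gluing on each clique $K+s(K)$ at a single vertex. By additivity and Lemma 17 with $Z=\{s(K)\}$, every outcome satisfies $\sum_{K\in\mathcal K}a_{K,s(K)}=O(\eta)$.

In the third application, a given $s\in N(K)$ is the only neighbour of $K$ in $S'$ with probability at least $\frac1{2d}(1-\frac1{2d})^{d-1}\ge\frac1{4d}$. Taking expectations, the numbers $a_{K,s}$ for big $K$ with $|N(K)|\le d$ sum to $O(d\eta)$. Together with the first application and (6), this bounds the total order of these components by $O(\eta^{3/2})$. ∎

*Proof of Theorem 1.* Theorem 8 covers $\lambda\ne\frac12$. Let $\lambda=\frac12$ and let Π be hereditary. Apply both rules exhaustively. If the resulting graph has more vertices than Theorem 18 allows for excess at most $k$, output a trivial Yes-instance. Otherwise output the graph together with $k$.

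It remains to check that the linear bound applies in cases 2 and 3. This is immediate in case 2 and for simple graphs. For oriented graphs we use an observation from [4]. If the cyclic triangle is good, extend it by a vertex with arcs to all three of its vertices. At least two arcs are kept, so by heredity the transitive triangle is good. Hence either no triangle is good or the transitive one is. Every tournament on four vertices contains a transitive triangle. ∎

## 6 The role of the hypotheses

### 6.1 Non-hereditary properties

We encode strings as graphs, none of which contains another. By prefixing two zeros, we may assume that all strings have length at least two. For a string $x$, form the cyclic word that starts with $55553333$ and continues with $35$ for each 0 and $53$ for each 1.

The *necklace* $Q_x$ is a ring of cliques, called *beads*, whose orders are the letters of this word. Consecutive beads share one vertex, and other beads are disjoint. The graph $Q_x$ is 2-connected, and exactly half of its beads have order five. It determines $x$, since the word has just one place where a run of at least four 5s meets a run of at least four 3s.

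**Lemma 19.** *If $Q_y$ is a subgraph of $Q_x$, then $x=y$.*

*Proof.* Each bead of $Q_y$ lies in a bead of $Q_x$. If $Q_y$ used no edge of some bead of $Q_x$, then by 2-connectivity it would lie inside a single bead, which is too small. So $Q_y$ has at least as many beads as $Q_x$. It also has at most as many beads of order five. Both counts are therefore equal. The two graphs then have the same number of edges, so they coincide. ∎

*Proof of Theorem 2(a).* Let Π consist of the graphs in which every block is bipartite or contains some $Q_x$ with $x\in L$ as a subgraph. Inclusiveness and block additivity are clear.

For strong extension, let $G[U]$ and $G-U$ be in Π. Working outwards block by block, 2-colour each of them so that every bipartite block is properly coloured. Keep the edges between the two parts whose ends have different colours. After swapping the colours on $U$ if necessary, these carry at least half of the weight. A block of the resulting graph either contains an old non-bipartite block, and with it a necklace of a string in $L$, or is properly coloured. So the resulting graph is in Π.

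If $x\in L$, then $Q_x\in\Pi$ and $\mathrm{ex}(Q_x)\ge1$. If $x\notin L$, then by Lemma 19 every subgraph of $Q_x$ in Π is bipartite. A bead of order $b$ then contributes at most $(b-1)/4$ to the surplus. The numbers $b-1$ sum to $|V(Q_x)|$, so $\mathrm{ex}(Q_x)\le\frac14$. ∎

For part (b), put $\varphi(n)=\lfloor n^2/4\rfloor$. Call an $n$-vertex graph *light* if it has at most $\varphi(n)+1$ edges.

**Lemma 20.** *Let all blocks of $H$ be light.*

- *(a) $H$ is light.*
- *(b) If $H$ is connected and a new vertex $u$ is joined to at most $\lceil b/2\rceil$ vertices in each block of order $b$, then $H+u$ is light.*

*Proof.* In (a) we may join the components by bridges, so let $H$ be connected, with $n$ vertices. We use induction on the number of blocks. The identity $\varphi(n+1)=\varphi(n)+\lceil n/2\rceil$ settles the case of one block.

Suppose there are several blocks, so that $n\ge3$. If $H$ has a vertex of degree one, delete it. This removes one edge in (a) and at most two in (b), which the same identity allows. Otherwise, split $H$ at a cut vertex into parts of orders $a,b\ge3$. The claims follow from

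$$\varphi(a)+\varphi(b)+1\le\varphi(a+b-1),\qquad \varphi(a+1)+\varphi(b+1)+1\le\varphi(a+b).\qquad∎$$

*Proof of Theorem 2(b).* Let $Q'_x$ be the complete graph on $V(Q_x)$, with label 1 on the edges of $Q_x$ and label 2 on the others. Let Π′ consist of the graphs in which every block is light or contains some $Q'_x$ with $x\in L$ as a labelled subgraph. This class is inclusive and block additive, and it contains all triangles.

For edge extension, let $H=G-u-v\in\Pi'$. Working outwards, 2-colour $H$ so that the two colour classes of each block differ in size by at most one. Keep the edges from $u$ to the first colour and from $v$ to the second, or the reverse, whichever is heavier.

Let $Y$ be a block of the resulting graph that contains no $Q'_x$ with $x\in L$, and put $Y'=Y-\{u,v\}$. The blocks of $Y'$ are single vertices or blocks of $H$, so they are light.

- If $Y$ contains neither $u$ nor $v$, it is light.
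- If $Y$ contains exactly one of them, it is light by Lemma 20(b).
- If $Y$ contains both and $Y'$ has $n$ vertices, then by Lemma 20(a) it has at most $\varphi(n)+1+n+1=\varphi(n+2)+1$ edges.

So Π′ is $\frac12$-extendible.

If $x\in L$, then $Q'_x\in\Pi'$ and $\mathrm{ex}(Q'_x)\ge2$. If $x\notin L$, then Lemmas 19 and 20(a) show that every subgraph of $Q'_x$ in Π′ is light. In that case $\mathrm{ex}(Q'_x)\le\frac54$.

Finally, for fixed $k$ a kernel has only finitely many possible outputs. A kernel for either problem would thus put $L$ in $\mathsf P$. If $L\in\mathsf{NP}$, then both problems are in $\mathsf{NP}$, since a certificate can list the embedded necklaces and witnesses for their strings. ∎

### 6.2 Separating the two notions

*Proof of Proposition 3.* Choose an integer $q\geq3$ with $1/q<\lambda\le1-2/q$. Let Π consist of the $q$-colourable graphs with the following property: every 2-connected subgraph other than $K_q$ has a vertex that lies in no $K_q$ of that subgraph. This class is hereditary, inclusive and block additive.

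To attach an edge $uv$ to $H\in\Pi$, colour $H$ properly with $\mathbb Z_q$ and pick $i\in\mathbb Z_q$ uniformly at random. Give $u$ colour $i$ and $v$ colour $i+1$. Keep the edges from $u$ to vertices of $H$ with colours other than $i,i+1$. Keep those from $v$ to vertices of $H$ with colours other than $i+1,i+2$. Each edge is kept with probability $1-2/q\ge\lambda$, and the colouring stays proper.

A $K_q$ uses every colour, so none contains $v$. A $K_q$ containing $u$ would have to contain $v$, so none contains $u$ either. The new graph is therefore in Π, and Π is λ-extendible.

Now split $K_{2q}$ into two copies of $K_q\in\Pi$. A λ fraction of the connecting edges is more than $q$ edges, so it includes two disjoint ones. The graph that keeps them is 2-connected and has every vertex in a $K_q$. It is not in Π, so Π is not strongly λ-extendible. ∎

## 7 Conclusion

The axioms of Poljak and Turzík give a polynomial kernel for APT(Π) whenever $\lambda\ne\frac12$ or Π is hereditary. Outside these cases a kernel need not exist, even under the strong axiom. Of the three conditions in [4], two give linear-vertex kernels without strong extendibility. The condition on triangles does not suffice by itself.

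Two questions remain. For hereditary $\frac12$-extendible properties of labelled graphs we prove only $O(k^{3/2})$ vertices, and we do not know whether $O(k)$ is always possible. The loss comes from good triangles with two vertices in a big clique and one in $S$. Also, our rounding arguments concern unweighted graphs, and we do not know whether Theorem 1 extends to integer weights without the strong axiom.
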